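# Cup products and differential operators on the cohomology of line bundles over wonderful varieties of minimal rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tchoudjem computed the cohomology of line bundles on a wonderful variety of minimal rank as a representation of the group. We lift his formula to an isomorphism of algebras that commutes with all global differential operators. The cup product is the product of the open orbit, twisted by the Schubert structure constants of the little Weyl group. We also find the composition factors of the cohomology as a module over differential operators, and we describe the cup product on every spherical variety of minimal rank.

## Introduction

Let $k$ be an algebraically closed field of characteristic zero, and let a connected semisimple group $G$ act on a projective variety $X$. The cohomology groups of linearized line bundles on $X$ are representations of $G$, and they carry two further structures. They are multiplied by the cup product
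$$H^d(X,\mathcal L)\otimes H^{d'}(X,\mathcal L')\to H^{d+d'}(X,\mathcal L\otimes\mathcal L'),$$
and every global differential operator $\mathcal L\to\mathcal L'$ acts on them.

Can these structures be made explicit?

For flag varieties, the cup product was determined by Dimitrov and Roth [DR], and the action of differential operators by Levasseur and Stafford [LS]. For wonderful varieties of positive rank, products have been studied in degree $0$ [CM, B2]. Differential operators have been studied on complete symmetric varieties of types $A_1$ and $A_2$ [De].

The other results that I know of describe the representations only. They cover degree $0$ [B1], group compactifications [Ka, T1], wonderful varieties of minimal rank [T2] and horospherical varieties [DC]. For complete symmetric varieties, [T3] gives upper bounds and some exact cases.

This article answers the question for all the varieties of [T2]. Each $H^d(X,\mathcal L)$ is a direct sum of explicit subquotients of the cohomology of the open orbit, and both structures can be read there (Theorem 3.1). We determine all submodules of these summands (Theorem 3.2), and we extend Theorem 3.1 to toroidal embeddings (Theorem 9.1). A similar decomposition is known for local cohomology with determinantal or Pfaffian support [LR, Pe]. The description of simple modules by chambers has a model for tori in [MV].

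The method is different from that of [T2], whose theorem is not used. We resolve $\mathcal L$ by relative de Rham complexes of affine varieties over $X$. This resolution is multiplicative, and differential operators act on it. Its terms are computed by the classical device of extracting a Bernstein–Gelfand–Gelfand complex from a de Rham complex [Le]. The operators we need are built with the translation principle of Jantzen and Zuckerman.

We first fix notation.

## 1. Notation for the group

The group $G$ is simply connected, with Lie algebra $\mathfrak g$. We fix opposite Borel subgroups $B,B^-$ and put $T=B\cap B^-$. The Weyl group is $W$, the half-sum of positive roots is $\rho$, and $(\cdot,\cdot)$ is an invariant scalar product. We write $y*\nu=y(\nu+\rho)-\rho$.

A weight $\nu$ is *nonsingular* if $\nu+\rho$ is regular. Then $\nu^+=w_\nu*\nu$ is dominant for a unique $w_\nu\in W$, and we put $l(\nu)=l(w_\nu)$. The simple module of highest weight $\mu$ is $V(\mu)$, and $\chi_\nu$ is the character of the centre $Z(\mathfrak g)$ of $U(\mathfrak g)$ attached to $\nu$.

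We use two classical facts.

**(1.1)** Suppose that a highest weight module with nonsingular highest weight $\nu$ contains a $B$-eigenvector of weight $\nu'\ne\nu$. Then $l(\nu')>l(\nu)$. If $l(\nu')=l(\nu)+1$, then $\nu-\nu'$ is a multiple of a root [Hu, §§5.1–5.2].

**(1.2)** Let $\mu,\mu'$ be nonsingular with $w_\mu=w_{\mu'}$, and let $y\in W$. If $y*\mu'-\mu$ is a weight of the simple $G$-module with extremal weight $\mu'-\mu$, then $y=1$. Indeed, $|y*\mu'-\mu|>|\mu'-\mu|$ for $y\neq1$.

## 2. Wonderful varieties of minimal rank

### 2.1. Spherical roots and line bundles

Let $X$ be a wonderful $G$-variety, with open orbit $X^0=G/H$ and closed orbit $F=G/Q$, where $Q\supseteq B^-$. Let $P\supseteq B$ be opposite to $Q$, and put $L=P\cap Q$. The boundary divisors $D_\gamma$ are indexed by the set $\Sigma$ of spherical roots. We assume that $X$ has *minimal rank*, that is, $|\Sigma|=\operatorname{rk}G-\operatorname{rk}H$.

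Put $\Lambda=\mathbb Z\Sigma$, and let $\varpi_\gamma$ be the coordinate functions for the basis $\Sigma$. The orthogonal reflections $s_\gamma$ generate the little Weyl group $W_X$. For $w\in W_X$, put
$$J(w)=\{\gamma\in\Sigma: w\gamma<0\}.$$

As in [T2], a line bundle $\mathcal L_\lambda$ is determined by the weight $\lambda$ of its fibre at the $Q$-fixed point. These weights form a lattice $\operatorname{pic}(X)$. From [T2, Lemmas 4.2 and 10.2, and the remark after the latter] we take the following.

**(2.1)** No root of $G$ lies in $\mathbb Q\Sigma$.

**(2.2)** The $*$-action of $W_X$ preserves each coset $\lambda+\Lambda$ in $\operatorname{pic}(X)$. On $\operatorname{pic}(X)$, the $*$-action of $s_\gamma$ equals that of $s_\alpha s_\beta\in W$, for two orthogonal positive roots whose sum is a multiple of $\gamma$.

### 2.2. Classification

By [Re], we have $X=G\times^{Q'}\bar X$. Here $Q'\supseteq Q$ is parabolic with Levi subgroup $L'\supseteq T$, and $\bar X$ is wonderful with affine open orbit $L'/H_\emptyset$. Up to isogeny and factors acting trivially, this orbit is a product of spaces from the first column below, where $G_1$ is simple with maximal torus $T_1$. The group $H_\Sigma$ and the integer $m$ are defined in (b) and (c).

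| $L'/H_\emptyset$ | $H_\emptyset/H_\Sigma$ | $W_X$ | $m$ |
|---|---|---|---|
| $G_1\times G_1/G_1$ | $G_1/T_1$ | $W(G_1)$ | $2$ |
| $SL_{2n}/Sp_{2n}$ | $Sp_{2n}/(SL_2)^n$ | $\mathfrak S_n$ | $4$ |
| $E_6/F_4$ | $F_4/Spin_8$ | $\mathfrak S_3$ | $8$ |
| $Spin_{2n}/Spin_{2n-1}$ | $Spin_{2n-1}/Spin_{2n-2}$ | $\mathfrak S_2$ | $2n-2$ |
| $Spin_7/G_2$ | $G_2/SL_3$ | $\mathfrak S_2$ | $6$ |

We recall the standard structure of these varieties [DP, B1, Lu, Ti].

**(a) Colours.** Let $\Delta_\gamma$ be the set of simple roots in the support of $\gamma$ that are not roots of $L$. These sets partition the simple roots of $L'$ outside $L$. The one or two roots of $\Delta_\gamma$ move a single colour $E_\gamma$. The other colours are the preimages of the Schubert divisors of $G/Q'$.

The weight of a colour is the sum of the fundamental weights of the roots moving it. The colours form a basis of $\operatorname{Pic}X$, so $\operatorname{pic}(X)$ is saturated in the weight lattice. A class is ample if all its coordinates in this basis are positive.

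The $B$-eigenvectors among rational sections of $\mathcal L_\lambda$ are, up to scalars, sections $f_\nu$ indexed by their weights $\nu\in\lambda+\Lambda$. If $\alpha_E$ is a simple root moving the colour $E$, then
$$\operatorname{div}f_\nu=\sum_E\langle\nu,\alpha_E^\vee\rangle E+\sum_\gamma\varpi_\gamma(\lambda-\nu)D_\gamma.\tag{2.3}$$
The coefficient of $E_\gamma$ is a positive multiple of $(\nu,\gamma)$.

**(b) Parabolic subgroups.** For $K\subseteq\Sigma$, let $P_K\supseteq P$ be obtained by adjoining the simple roots in $\Delta_\gamma$ for $\gamma\notin K$. Let $L_K\supseteq T$ be its Levi subgroup, so that $P_\Sigma=P$ and $L_\emptyset=L'$. The $P_K$-stable colours are the $E_\gamma$ with $\gamma\in K$ and those coming from $G/Q'$.

For a suitable base point of $X^0$, the complement of these colours in $X^0$ is the orbit $P_K/H_K$, where $H_K=H\cap L_K$. The groups $H_K$ are reductive, and connected modulo the centre of $L'$. We have $H=R_u(Q')H_\emptyset$. The group $H_\Sigma$ contains $[L,L]$ and a maximal torus of $H$.

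**(c) Rank one.** Let $K=\Sigma\setminus\{\gamma\}$. Then $P_K/P$ is a projective quadric of even dimension $m=m_\gamma$, and its open subset $H_K/H_\Sigma$ is a smooth affine quadric.

The support of $\gamma$ has type $D_n$ with $n\ge2$, or $B_3$. For $\nu\in\operatorname{pic}(X)$ and $\alpha\in\Delta_\gamma$, put $j=\langle\nu,\alpha^\vee\rangle$. In the usual coordinates, $\nu+\rho$ restricts to $(j+n-1,n-2,\dots,0)$ or to $\frac12(j+5,j+3,j+1)$. So if $\nu$ is nonsingular, one of the following holds:

- $j\ge0$ and $(\nu+\rho,\gamma)>0$;
- $j\le -m$, $(\nu+\rho,\gamma)<0$ and $l(s_\gamma*\nu)=l(\nu)-m$.

Consequently, for any $K$, a nonsingular $\nu\in\operatorname{pic}(X)$ is $L_K$-dominant if and only if $(\nu+\rho,\gamma)>0$ for all $\gamma\notin K$.

### 2.3. The coinvariant algebra

Let $S$ be the quotient of $\operatorname{Sym}(k\Sigma)$ by the $W_X$-invariants of positive degree, graded by $\deg\gamma=m_\gamma$. Put $\partial_\gamma=(1-s_\gamma)/\gamma$. The *Schubert basis* $(\sigma_w)_{w\in W_X}$ is the homogeneous basis with $\sigma_1=1$ such that $\partial_\gamma\sigma_w$ equals $\sigma_{ws_\gamma}$ for $\gamma\in J(w)$, and $0$ otherwise [BGG]. Write
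$$\sigma_u\sigma_v=\sum_w c_{uv}^w\sigma_w .$$

By Borel's theorem [Bo], $H^*_{dR}(H_\emptyset/H_K)$ is the ring of invariant polynomials of $H_K$ modulo the invariants of $H_\emptyset$ of positive degree. For $K=\Sigma$, the generators in the five rows of the table are:

1. the linear forms on $\operatorname{Lie}T_1$;
2. the differences $t_i^2-t_j^2$;
3. two quartic invariants of $D_4$;
4. the Pfaffian;
5. the cubic invariant of $SL_3$.

In each row they span the reflection representation of $W_X$. Thus
$$H^*_{dR}(H_\emptyset/H_\Sigma)=S,\qquad H^*_{dR}(H_\emptyset/H_{\Sigma\setminus\{\gamma\}})=S^{s_\gamma}.\tag{2.4}$$

### 2.4. Cohomology of the open orbit

The projection $\pi:X^0\to G/Q'$ is affine. We have $\pi_*\mathcal L_\lambda=\bigoplus\mathcal V_\mu$, where $\mu$ runs over the $L'$-dominant weights in $\lambda+\Lambda$ and $\mathcal V_\mu$ is the irreducible homogeneous bundle of highest weight $\mu$. Let $\Pi_\lambda$ be the set of those $\mu$ that are nonsingular. Bott's theorem gives
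$$A_\lambda:=H^*(X^0,\mathcal L_\lambda)=\bigoplus_{\mu\in\Pi_\lambda}A_\lambda(\mu),$$
where $A_\lambda(\mu)\simeq V(\mu^+)$ lies in degree $l(\mu)$. The sum $A=\bigoplus_\lambda A_\lambda$ is an algebra. When $X^0$ is affine, it is simply the algebra of sections on $X^0$.

By (c), each nonsingular $\nu\in\lambda+\Lambda$ is uniquely of the form $w^{-1}*\mu$ with $w\in W_X$ and $\mu\in\Pi_\lambda$. Moreover,
$$J(w)=\{\gamma:(\nu+\rho,\gamma)<0\}.$$

The centre $Z(\mathfrak l')$ acts on $\mathcal L_\lambda$ by $G$-invariant differential operators along the fibres of $X\to G/Q'$. It acts on $f_\nu$ through its character $\chi'_\nu$, and on $\mathcal V_\mu$ through $\chi'_\mu$. In particular, it separates the $A_\lambda(\mu)$.

## 3. The cohomology algebra

For $w\in W_X$ and $I\subseteq\Sigma$, let $A_\lambda^{w,I}$ be the sum of the $A_\lambda(\mu)$ such that
$$\varpi_\gamma(w^{-1}*\mu-\lambda)\le0\quad\text{for all }\gamma\in I.$$
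With $J=J(w)$, put
$$N^w_\lambda=A_\lambda^{w,\Sigma\setminus J}\Big/\sum_{\gamma\in J}A_\lambda^{w,(\Sigma\setminus J)\cup\{\gamma\}}.$$
We write $[a]_w$ for the class of $a$, and we give it the degree $\deg a+\deg\sigma_w+|J(w)|$. Fix a total order on $\Sigma$.

**Theorem 3.1.** *Let $X$ be a wonderful variety of minimal rank. There are isomorphisms of graded $G$-modules*
$$H^*(X,\mathcal L_\lambda)\simeq\bigoplus_{w\in W_X}N^w_\lambda\qquad(\lambda\in\operatorname{pic}(X))$$
*with the following properties.*

*(i) Every differential operator $D:\mathcal L_\lambda\to\mathcal L_{\lambda'}$ on $X$ maps $A^{w,I}_\lambda$ into $A^{w,I}_{\lambda'}$, and $D[a]_w=[Da]_w$.*

*(ii) If $c_{uv}^w\ne0$, then $A^{u,I}_\lambda A^{v,I}_{\lambda'}\subseteq A^{w,I}_{\lambda+\lambda'}$. The cup product $[a]_u\cup[b]_v$ is zero if $J(u)$ meets $J(v)$. Otherwise*
$$[a]_u\cup[b]_v=(-1)^e\sum_{w\,:\,J(w)=J(u)\sqcup J(v)}c_{uv}^w\,[ab]_w,$$
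*where $e=|J(v)|\deg a+\#\{(\gamma,\gamma')\in J(u)\times J(v):\gamma>\gamma'\}$.*

Let $\mathcal D_{\lambda,\lambda'}$ be the space of differential operators $\mathcal L_\lambda\to\mathcal L_{\lambda'}$ on $X$, and put $\mathcal D_\lambda=\mathcal D_{\lambda,\lambda}$. For $\mu\in\Pi_\lambda$, put
$$\Theta_\lambda(\mu)=\{(w,\gamma)\in W_X\times\Sigma:\varpi_\gamma(w^{-1}*\mu-\lambda)\le0\}.$$

**Theorem 3.2.** *The space $\mathcal D_{\lambda,\lambda'}A_\lambda(\mu)$ is the sum of the $A_{\lambda'}(\mu')$ such that $w_{\mu'}=w_\mu$ and $\Theta_\lambda(\mu)\subseteq\Theta_{\lambda'}(\mu')$.*

**Remarks.**

- The components of $N^w_\lambda$ are the $V(\nu^+)$, where $\nu=w^{-1}*\mu$ satisfies $\varpi_\gamma(\nu-\lambda)>0$ exactly for $\gamma\in J(w)$. By (c), such a component has degree $l(\nu)+|J(w)|$. Forgetting (i) and (ii) therefore gives back [T2, Theorem 3.1].
- Since $\mathfrak g$ and $Z(\mathfrak l')$ act through $\mathcal D_\lambda$, every submodule of $A_\lambda$ is a sum of components $A_\lambda(\mu)$. So Theorem 3.2 lists all submodules of $N^w_\lambda$. The composition factors are obtained by grouping the components with the same pair $(w_\mu,\Theta_\lambda(\mu))$. For example, $H^0(X,\mathcal L_\lambda)$ is simple or zero, because its components have $w_\mu=1$ and $\Theta_\lambda(\mu)=W_X\times\Sigma$.
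- The product of $A$ is the input to (ii). If $X^0$ is not affine, it is a cup product of homogeneous bundles on $G/Q'$, which I do not compute further.
- Without minimal rank, the open orbit need not account for the cohomology. For $SL_2$ acting on the plane of binary quadratic forms, $H^2(\mathbb P^2,\mathcal O(-3))=k$. However, $\mathcal O(-3)$ has no invariant section on the affine open orbit.

### 3.1. Group compactifications

Let $X$ be the wonderful compactification of an adjoint group $G_1$. Identify $\operatorname{pic}(X)$ with the weight lattice of the universal cover of $G_1$. Then $A_\lambda(\mu)$ is the space of matrix coefficients of the simple module $V_\mu$ of this cover, and the $c_{uv}^w$ are the Schubert constants of its flag variety.

Suppose that $\mu,\mu',\mu''$ occur in $N^u_\lambda$, $N^v_{\lambda'}$, $N^w_{\lambda+\lambda'}$ respectively. By (ii), the product of the first two components has a nonzero projection on the third if and only if
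$$J(w)=J(u)\sqcup J(v),\qquad c_{uv}^w\ne0,\qquad V_{\mu''}\subseteq V_\mu\otimes V_{\mu'}.$$

### 3.2. An example in rank two

Take $G_1=PGL_3$ and $\lambda=-3\gamma_1+\gamma_2$. Write $\mu=(\mu_1\ge\mu_2\ge\mu_3)$, with integer entries of sum $0$. The values of $\varpi_{\gamma_1}(w^{-1}*\mu)$ are $\mu_1,\ \mu_2-1,\ \mu_3-2$. The values of $\varpi_{\gamma_2}(w^{-1}*\mu)$ are $-\mu_3,\ -\mu_2-1,\ -\mu_1-2$.

Hence $H^3(X,\mathcal L_\lambda)=N^{s_{\gamma_1}}_\lambda$ has the components $(0,0,0)$, $(1,0,-1)$ and $(2,-1,-1)$, of dimensions $1$, $64$ and $100$. The last two have the same set $\Theta$, which strictly contains that of the first.

So $H^3(X,\mathcal L_\lambda)$ is an indecomposable $\mathcal D_\lambda$-module of length two, with a simple submodule of dimension $164$. In particular, the simplicity of higher cohomology announced in [De] does not hold for every line bundle.

We now turn to the proofs. Section 4 constructs the resolution and Section 5 computes its terms. Section 6 deduces Theorem 3.1 from a key lemma, which is proved in Section 7.

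## 4. A resolution by de Rham complexes

For $I\subseteq K\subseteq\Sigma$, let $X_{I,K}$ be the complement in $X$ of the $P_K$-stable colours and of the $D_\gamma$ with $\gamma\notin I$. Put
$$Y_{I,K}=\{(gP_K,x)\in G/P_K\times X: g^{-1}x\in X_{I,K}\}\simeq G\times^{P_K}X_{I,K}.$$
This is an open subset of $G/P_K\times X$, so the projection $\operatorname{pr}:Y_{I,K}\to X$ is smooth.

**Lemma 4.1.** *The variety $Y_{I,K}$ is affine.*

*Proof.* Its complement is the support of
$$n\sum_E\tilde E+\sum_{\gamma\notin I}b_\gamma\,(G/P_K\times D_\gamma)$$
for any positive integers $n,b_\gamma$. Here $E$ runs over the $P_K$-stable colours, and $\tilde E=\{(gP_K,x):g^{-1}x\in E\}$.

On the factor $G/P_K$, this divisor has $n$ times the class of the sum of the Schubert divisors, which is ample. On the factor $X$, it has the class $n\sum E+\sum b_\gamma D_\gamma$.

Since $\Sigma\setminus I$ is a base of a root system, we can choose the $b_\gamma$ so that $(\sum b_\gamma\gamma,\gamma')>0$ for all $\gamma'\notin I$. Then $E_{\gamma'}$ has a positive coefficient for every $\gamma'\notin K$. The other colours have positive coefficients when $n$ is large. The divisor is then ample. ∎

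Introduce odd variables $\theta_\gamma$ of degree $1$, and let $\theta_J$ be their ordered product over $J$. For a line bundle $\mathcal L$, put
$$\mathcal C(\mathcal L)=\bigoplus_{I\subseteq K}\theta_{K\setminus I}\ \operatorname{pr}_*\Omega^\bullet_{Y_{I,K}/X}\otimes\mathcal L .$$
For $I\subseteq I'\subseteq K'\subseteq K$ there is a natural map $Y_{I,K}\to Y_{I',K'}$. Omitting the pullbacks along these maps, define
$$(\delta x)_{I,K}=\sum_{\gamma\in K\setminus I}\theta_\gamma\,\big(x_{I\cup\{\gamma\},K}-x_{I,K\setminus\{\gamma\}}\big),\qquad (xy)_{I,K}=\sum_{I\subseteq I'\subseteq K}x_{I,I'}\,y_{I',K}.$$

For each $\gamma$ there are three possibilities: $\gamma\notin K$, $\gamma\in I$, and $\gamma\in K\setminus I$. They play the roles of two open sets and their intersection, and the formulas are the Čech differential and product in each direction $\gamma$.

Let $d$ be the relative de Rham differential, anticommuting with the $\theta_\gamma$. Then $\bigoplus_\lambda\mathcal C(\mathcal L_\lambda)$ is a sheaf of differential graded algebras for $d+\delta$. The diagonal map from $\bigoplus_\lambda\mathcal L_\lambda$ to the terms with $I=K$ is multiplicative.

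A differential operator $D$ on $X$ acts on $\Omega^\bullet_{G/P_K}\boxtimes\mathcal L$ by $1\boxtimes D$. It therefore acts on $\mathcal C(\mathcal L)$, commuting with $d$, $\delta$ and the diagonal map.

**Proposition 4.2.** *The map $\mathcal L\to\mathcal C(\mathcal L)$ is a quasi-isomorphism.*

*Proof.* Its cone is a bounded complex of flat quasi-coherent $\mathcal O_X$-modules, so its exactness can be checked on fibres. By equivariance, it suffices to consider one closed point $x$ in each orbit. Put $I_0=\{\gamma:x\in D_\gamma\}$.

The fibre of $Y_{I,K}$ at $x$ is empty unless $I\supseteq I_0$, and in that case it does not depend on $I$. For fixed $K\supsetneq I_0$, the terms with $I_0\subseteq I\subseteq K$ thus form an exact cube. Only the de Rham complex of the fibre of $Y_{I_0,I_0}$ remains. We show that this fibre is an affine space.

The orbit closure $\overline{Gx}$ is wonderful of minimal rank. It maps equivariantly onto $G/Q_{I_0}$, where $Q_{I_0}$ is opposite to $P_{I_0}$ [DP, §5; Lu, §3.4]. A $P_{I_0}$-stable colour restricts on $\overline{Gx}$ to the preimage of the corresponding Schubert divisors, since the two divisors are defined by $B$-eigensections of the same weight in the same line bundle.

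The fibre therefore consists of the conjugates of $P_{I_0}$ that are opposite to the image of $x$ in $G/Q_{I_0}$. This is a big cell. ∎

By Lemma 4.1, the terms of $\mathcal C(\mathcal L_\lambda)$ have no higher cohomology. Hence the double complex $C_\lambda=\Gamma(X,\mathcal C(\mathcal L_\lambda))$ computes $H^*(X,\mathcal L_\lambda)$, together with cup products and differential operators.

## 5. Study of the relative de Rham cohomology

Let $\mathcal H_\lambda^{I,K}$ be the cohomology of $\Gamma(Y_{I,K},\Omega^\bullet_{Y_{I,K}/X}\otimes\mathcal L_\lambda)$, and put $\mathcal H_\lambda=\mathcal H_\lambda^{\emptyset,\Sigma}$.

**Proposition 5.1.**

*(i) The double complex $C_\lambda$ is a direct sum $C'\oplus C''$, where $d=0$ on $C'$ and $C''$ is exact for $d$.*

*(ii) We have $\mathcal H_\lambda=\bigoplus\mathcal H(\nu)$, the sum over the nonsingular $\nu\in\lambda+\Lambda$. Here $\mathcal H(\nu)\simeq V(\nu^+)$ lies in degree $l(\nu)$, and $Z(\mathfrak l')$ acts on it through $\chi'_\nu$.*

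*(iii) Pullback identifies $\mathcal H_\lambda^{I,K}$ with the sum of the $\mathcal H(\nu)$ such that*
$$(\nu+\rho,\gamma)>0\ \text{ for }\gamma\notin K,\qquad\varpi_\gamma(\nu-\lambda)\le0\ \text{ for }\gamma\in I.\tag{5.1}$$

*Proof.* Fix a simple $G$-module $V=V(\mu)$. Consider the $(\mathfrak g,P_K)$-module $\Gamma_{I,K}=\Gamma(X_{I,K},\mathcal L_\lambda)$. Since $Y_{I,K}=G\times^{P_K}X_{I,K}$, applying $\operatorname{Hom}_G(V,-)$ to the de Rham complex gives the relative Lie algebra complex
$$\operatorname{Hom}_{\mathfrak g}(\mathbf B^K_\bullet,\Gamma_{I,K}),\qquad \mathbf B^K_q=U(\mathfrak g)\otimes_{U(\mathfrak p_K)}\big(\textstyle\bigwedge^q(\mathfrak g/\mathfrak p_K)\otimes V\big).$$
Here $\mathbf B^K_\bullet$ is the standard resolution of $V$. Pullbacks are induced by the inclusions between the $\Gamma_{I,K}$ and the surjections between the $\mathbf B^K_\bullet$.

Split $\mathbf B^K_\bullet$ into its component of generalized central character $\chi_\mu$ and the sum of the other components. This splitting is compatible with all these maps. As $V$ varies, it defines $C'$ and $C''$.

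The second summand is a bounded exact complex. Its terms are direct summands of modules induced from finite-dimensional $P_K$-modules $R$. For such a module,
$$\operatorname{Ext}^i_{(\mathfrak g,P_K)}\big(U(\mathfrak g)\otimes_{U(\mathfrak p_K)}R,\ \Gamma_{I,K}\big)=H^i(P_K,R^*\otimes\Gamma_{I,K}).$$
The right side is the $G$-invariant part of the $i$-th cohomology of a vector bundle on $Y_{I,K}$. It vanishes for $i>0$ by Lemma 4.1. Hence $C''$ is exact for $d$.

By Lepowsky's theorem ([Le]; see also [Hu, §9.16]), the first summand is $\bigoplus M_K(\nu)$ in degree $q$. Here $M_K(\nu)$ is the generalized Verma module for $\mathfrak p_K$, and $\nu$ runs over the $L_K$-dominant weights with $\nu^+=\mu$ and $l(\nu)=q$.

A homomorphism $M_K(\nu)\to\Gamma_{I,K}$ amounts to a $B$-eigenvector of weight $\nu$. By (2.3) and (c), the weights that contribute are the $\nu\in\lambda+\Lambda$ satisfying (5.1), and each contributes the line $kf_\nu$.

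A nonzero component of $d$ on $C'$ would require a nonzero map $M_K(\nu')\to M_K(\nu)$ with $l(\nu')=l(\nu)+1$ and $\nu-\nu'\in\Lambda$. This contradicts (1.1) and (2.1). We have proved (i) and (ii).

Finally, by (1.1), the surjection $\bigoplus M_\Sigma(\nu)\to\bigoplus M_K(\nu)$ in degree $q$ has no component between distinct weights. So pullback sends each line $kf_\nu$ onto the line with the same index. This proves (iii). ∎

Put $\bar C_\lambda=\bigoplus_{I\subseteq K}\theta_{K\setminus I}\mathcal H^{I,K}_\lambda$, with the differential $\delta$ and the induced product.

**Corollary 5.2.** *There are isomorphisms $H^*(X,\mathcal L_\lambda)\simeq H^*(\bar C_\lambda)$ compatible with $G$, with products and with differential operators.*

*Proof.* The subcomplex $\ker d\subseteq C_\lambda$ maps both to $C_\lambda$ and to $\bar C_\lambda$, and both maps respect all three structures. We have $\ker d=C'\oplus dC''$. By Proposition 5.1(i), both maps are surjective on cohomology, and they have the same kernel $H^*(dC'')$. ∎

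This argument does not require $C'$ to be stable under products or operators.

## 6. From de Rham cohomology to the cohomology of line bundles

### 6.1. Schubert classes

**Lemma 6.1.** *There is an isomorphism of graded $G$-algebras $\bigoplus_\lambda\mathcal H_\lambda\simeq S\otimes A$, under which a differential operator $D$ acts as $1\otimes D$.*

*Proof.* The map $Y_{\emptyset,\Sigma}\to X^0$ is the homogeneous fibration $G/H_\Sigma\to G/H$. Its fibre is $R_u(Q')\times H_\emptyset/H_\Sigma$, whose cohomology is $S$ by (2.4).

Since $[L,L]\subseteq H_\Sigma\subseteq L$, every invariant polynomial of $H_\Sigma$ extends to one of $L$. By Borel's theorem, the restriction $H^*_{dR}(G/P)\to S$ is therefore surjective. By the Leray–Hirsch theorem, classes of $H^*_{dR}(G/P)$ lifting a basis of $S$ form a basis of $\bigoplus\mathcal H_\lambda$ over $A$.

The centre of $L'$ lies in $H$ and has no invariants in the higher cohomology of $R_u(Q')$. Hence $A_0^G=H^*(H,k)=k$. It follows that restriction to the fibre is an algebra isomorphism $\mathcal H_0^G\simeq S$, and that multiplication $S\otimes A\to\bigoplus\mathcal H_\lambda$ is bijective.

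The elements of $\mathcal H_0^G$ come from $H^*_{dR}(G/P)$, and $1\boxtimes D$ is linear over the de Rham complex of $G/P$. So $D$ is $S$-linear. ∎

**Lemma 6.2 (key lemma).** *For $\mu\in\Pi_\lambda$ and $w\in W_X$, we have*
$$\mathcal H(w^{-1}*\mu)=\sigma_w\otimes A_\lambda(\mu).$$

We postpone its proof to Section 7.

### 6.2. Proof of Theorem 3.1

Proposition 5.1(iii) and the key lemma give
$$\mathcal H^{I,K}_\lambda=\bigoplus_{w\,:\,J(w)\subseteq K}\sigma_w\otimes A^{w,I}_\lambda.\tag{6.1}$$
The spaces $\mathcal H^{I,\Sigma}_\lambda$ are stable under operators and products. This proves the inclusions in (i) and (ii).

The complex $\bar C_\lambda$ is a direct sum over the weights $\nu=w^{-1}*\mu$. The summand for $\nu$ is the tensor product of $\mathcal H(\nu)$ with one complex
$$k_0\oplus k_1\longrightarrow k\theta_\gamma,\qquad(x_0,x_1)\mapsto\theta_\gamma(x_1-x_0)$$
for each $\gamma\in\Sigma$. The term $k_0$ corresponds to $\gamma\notin K$. It equals $k$ if $\gamma\notin J(w)$, and $0$ otherwise. The term $k_1$ corresponds to $\gamma\in I$. It equals $k$ if $\varpi_\gamma(\nu-\lambda)\le0$, and $0$ otherwise.

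If both terms are nonzero, the cohomology of this small complex is spanned by $(1,1)$. If both are zero, it is spanned by $\theta_\gamma$. In the other cases it vanishes.

Let $J=J(w)$ and $a\in A_\lambda^{w,\Sigma\setminus J}$. Define the cochain $c_w(a)$ to have the component $\theta_J\sigma_wa$ at each pair $(I,I\cup J)$ with $I\subseteq\Sigma\setminus J$, and no other component. By the preceding description, $c_w(a)$ is a cocycle, and $c_w$ identifies $N^w_\lambda$ with the cohomology of the $\sigma_w$-part of $\bar C_\lambda$. This cohomology is concentrated in $\theta$-degree $|J(w)|$.

Corollary 5.2 now gives the isomorphism of the theorem. Property (i) follows from $Dc_w(a)=c_w(Da)$.

If $J(u)$ meets $J(v)$, then $c_u(a)c_v(b)=0$. Otherwise put $J=J(u)\sqcup J(v)$. By the definition of the product, $c_u(a)c_v(b)$ has the component
$$(-1)^e\,\theta_J\sum_wc_{uv}^w\,\sigma_w\,ab$$
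at each pair $(I,I\cup J)$ with $I\subseteq\Sigma\setminus J$, and no other component.

By (6.1) with $I=\emptyset$, only elements $w$ with $J(w)\subseteq J$ contribute. If $J(w)\neq J$, the $\sigma_w$-part is a cocycle of $\theta$-degree greater than $|J(w)|$, hence a coboundary. If $J(w)=J$, it equals $(-1)^ec_{uv}^wc_w(ab)$. This proves (ii). ∎

## 7. Back to the key lemma

Fix $\gamma\in\Sigma$, and put $K=\Sigma\setminus\{\gamma\}$ and $m=m_\gamma$. The map $p:Y_{\emptyset,\Sigma}\to Y_{\emptyset,K}$ is the fibration $G/H_\Sigma\to G/H_K$. By (c), its fibre has the cohomology of a sphere of even dimension $m$. By (b), $H_K$ acts trivially on this cohomology.

Taking the class of a form of degree $m$ on each fibre defines an equivariant integration map $p_*$ of degree $-m$ between the relative de Rham complexes. The operator $p^*p_*$ on $S\otimes A$ is $A$-linear, and it preserves $S=\mathcal H_0^G$.

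On $S$, this operator is integration along the sphere bundle $H_\emptyset/H_\Sigma\to H_\emptyset/H_K$, followed by pullback. It is thus a nonzero $S^{s_\gamma}$-linear map of degree $-m$. Since $S=S^{s_\gamma}\oplus\gamma S^{s_\gamma}$, we can normalize $p_*$ so that $p^*p_*=\partial_\gamma\otimes1$.

**Lemma 7.1.** *If $(\nu+\rho,\gamma)>0$, then $\partial_\gamma\mathcal H(\nu)=0$. Otherwise $\partial_\gamma\mathcal H(\nu)\subseteq\mathcal H(s_\gamma*\nu)$.*

*Proof.* In the first case $\mathcal H(\nu)$ lies in the image of $p^*$, by Proposition 5.1(iii), and $p_*p^*=0$.

In the second case, $\mathcal H(\nu)$ is represented by the cochain $\eta$ given by the map $M_\Sigma(\nu)\to\Gamma_{\emptyset,\Sigma}$ that sends the generator to $f_\nu$. We claim that the cochain $p_*\eta$ takes its values in $U(\mathfrak g)f_{s_\gamma*\nu}$.

Let $Z=P_K/P=L_K/(L_K\cap P)$. For an $(L_K\cap P)$-module $R$, let $\operatorname{Ind}R$ be the space of forms of degree $m$ on $Z$ with values in the associated bundle. We regard its elements as equivariant maps $\varphi:L_K\to\bigwedge^m(\mathfrak p_K/\mathfrak p)^*\otimes R$.

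An element $\varphi\in\operatorname{Ind}\Gamma_{\emptyset,\Sigma}$ defines the relative form $g\mapsto g\cdot\varphi(g)$ on the open set
$$\{(gP,x)\in Z\times X_{\emptyset,K}:g^{-1}x\in X_{\emptyset,\Sigma}\}.$$
Integration along the fibres gives a map $\int:\operatorname{Ind}\Gamma_{\emptyset,\Sigma}\to\Gamma_{\emptyset,K}$. The values of $p_*\eta$ are of the form $\int\eta\varphi$ with $\varphi\in\operatorname{Ind}M_\Sigma(\nu)$.

The map $\int$ commutes with all differential operators in the variable $x$. To see this, note that it is linear over functions of $x$ and commutes with the diagonal action of $\mathfrak p_K$. The part of this action along $Z$ is a Lie derivative, which sends top forms to exact forms. So $\int$ commutes with the action of $\mathfrak p_K$ in $x$ alone. Since $P_K$ is transitive on $X_{\emptyset,K}$, these operators and the functions generate all differential operators.

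Let $\mathfrak u$ be the nilradical of $\mathfrak p_K$ and $\mathfrak u^-$ its opposite. We have $M_\Sigma(\nu)=U(\mathfrak u^-)\otimes M'$, where $M'$ is the $\mathfrak l_K$-submodule spanned by the generator. Since $U(\mathfrak u^-)$ is an $L_K$-module, the space $\operatorname{Ind}M_\Sigma(\nu)$ is spanned by the maps
$$g\mapsto(\operatorname{Ad}(g^{-1})u)\,\varphi(g),\qquad u\in U(\mathfrak u^-),\ \varphi\in\operatorname{Ind}M'.$$
The integral attached to such a map is $u\int\eta\varphi$.

Now $\mathfrak u$ kills $M'$, and $Z(\mathfrak l_K)$ acts on $M'$ through the character attached to $\nu$. Both properties are preserved by $L_K$-translation, so they pass to $\int\eta\varphi$. The only $L_K$-dominant weight with this central character is $s_\gamma*\nu$. Since $\Gamma_{\emptyset,K}$ is a rational $L_K$-module, we get $\int\eta\varphi\in U(\mathfrak l_K)f_{s_\gamma*\nu}$. The claim follows.

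Suppose that the class of $p_*\eta$ has a nonzero component in $\mathcal H(\nu')$. Then $f_{\nu'}\in U(\mathfrak g)f_{s_\gamma*\nu}$ by the claim, and $l(\nu')=l(\nu)-m=l(s_\gamma*\nu)$ by (c). By (1.1), $\nu'=s_\gamma*\nu$. ∎

*Proof of Lemma 6.2.* Both families of subspaces are direct sum decompositions of $\mathcal H_\lambda$, so one inclusion suffices. Let $x\in\mathcal H(w^{-1}*\mu)$, and write $x=\sum\sigma_va_v$. The action of $Z(\mathfrak l')$ shows that every $a_v$ lies in $A_\lambda(\mu)$, hence in degree $l(\mu)$.

We argue by induction on the length of $w$. If $w=1$, then $x=a_1$ for reasons of degree. If $w\ne1$, then $l(w^{-1}*\mu)>l(\mu)$ by (c), so $a_1=0$.

Suppose that $a_v\neq0$, and choose $\gamma\in J(v)$. Then $\partial_\gamma x$ has the nonzero component $\sigma_{vs_\gamma}a_v$. Lemma 7.1 gives $\gamma\in J(w)$, and the induction hypothesis then gives $\partial_\gamma x\in\sigma_{ws_\gamma}\otimes A_\lambda(\mu)$. Hence $v=w$. ∎

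## 8. Construction of differential operators

We prove Theorem 3.2. The space $\mathcal D_{\lambda,\lambda'}A_\lambda(\mu)$ is stable under $\mathfrak g$ and $Z(\mathfrak l')$. It is therefore a sum of components $A_{\lambda'}(\mu')$, and we must decide which ones occur.

### 8.1. Necessity of the conditions

The inclusion $\Theta_\lambda(\mu)\subseteq\Theta_{\lambda'}(\mu')$ is necessary by Theorem 3.1(i). Also $l(\mu)=l(\mu')$, since operators preserve degrees. Suppose that $w_\mu\neq w_{\mu'}$.

Let $y\in W$ be a minimal coset representative for $G/Q'$. The cohomology of $\mathcal V_\mu$ with support in the cell $ByQ'/Q'$ has all its weights $\le y*\mu$ (see [Ke]). So the weight $\mu^+$ can occur there only if $y=w_\mu$.

Let $Z$ be the closure of the cell of $w_\mu$. It does not contain the cell of $w_{\mu'}$, which has the same dimension. Filtering by cells, we see that the weight $\mu^+$ does not occur in the cohomology of $\mathcal V_\mu$ on the complement of $Z$. Likewise, $(\mu')^+$ does not occur in $H^*_Z(\mathcal V_{\mu'})$.

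Hence the $\mathfrak g$-linear map $H^*_Z(\mathcal V_\mu)\to A_\lambda(\mu)$ is onto, while $H^*_Z(\mathcal V_{\mu'})\to A_{\lambda'}(\mu')$ is zero. Any $k$-linear map of sheaves $\mathcal V_\mu\to\mathcal V_{\mu'}$ therefore induces zero on cohomology. This applies to the components of a differential operator.

From now on, assume that $w_\mu=w_{\mu'}$ and $\Theta_\lambda(\mu)\subseteq\Theta_{\lambda'}(\mu')$. Put $\kappa=\mu'-\mu$ and $\epsilon=\lambda'-\lambda$.

### 8.2. The case of an affine open orbit

Suppose that $L'=G$, so that $\mu$ and $\mu'$ are dominant. Choose $v\in W_X$ such that $\kappa_0=v^{-1}\kappa$ is dominant, and put $R=A_\epsilon(\kappa_0)$.

**First step: $R\cdot A_\lambda(\mu)$ contains $A_{\lambda'}(\mu')$.** Put $\nu=v^{-1}*\mu$ and $\nu'=v^{-1}*\mu'=\nu+\kappa_0$. On $X^0$, a line bundle depends only on the class of its weight modulo $\Lambda$. So we may work with $\mathcal L_{\kappa_0}$, $\mathcal L_\nu$ and $\mathcal L_{\nu'}$.

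Restriction to the closed orbit gives multiplicative maps $\mathcal H^{\Sigma,\Sigma}_\xi\to H^*(F,\mathcal L_\xi)$. The section $f_\xi$ of $\mathcal L_\xi$ does not vanish on $F$. The description of cochains in Section 5, applied to $X$ and to $F$, then shows that $\mathcal H(\xi)$ maps isomorphically onto $H^*(F,\mathcal L_\xi)$ for nonsingular $\xi$.

On $F$, the kernel of the surjection $R\otimes\mathcal L_\nu\to\mathcal L_{\nu'}$ is filtered by irreducible bundles with highest weights $\nu+\kappa'$, where $\kappa'\neq\kappa_0$ is a weight of $R$. By (1.2) and Bott's theorem, $V(\mu')$ does not occur in the cohomology of this kernel. So $R\otimes H^*(F,\mathcal L_\nu)$ maps onto $H^*(F,\mathcal L_{\nu'})$.

It follows that $R\cdot\mathcal H(\nu)=\sigma_v\otimes(R\cdot A_\lambda(\mu))$ contains a copy of $V(\mu')$. Since $A_{\lambda'}$ is multiplicity free, the first step is proved.

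**Second step: removal of the poles.** Let $\hat X=\operatorname{Spec}_X\bigoplus_\xi\mathcal L_\xi$. This variety is quasi-affine, and its ring of functions is $\bigoplus_\xi H^0(X,\mathcal L_\xi)\subseteq A$.

Let $f(x',x,\xi)$ be a polynomial in two weights $x',x$ and in $\xi\in\operatorname{pic}(X)\otimes k$, invariant under the $*$-action of $W\times W$ on $(x',x)$. By the Harish-Chandra isomorphism, $f$ is a sum of terms $z'\otimes z\otimes h$, where $z',z\in Z(\mathfrak g)$ and $h$ is a polynomial in the Euler operators of $\hat X$. Define
$$\Phi(r\otimes a)=\sum z'\big(r\cdot zha\big)\qquad(r\in R,\ a\in A).$$
For each $r$, this is a differential operator on the part of $\hat X$ over $X^0$. The component $R\otimes A_\xi(x)\to A_{\xi+\epsilon}(x')$ of $\Phi$ is $f(x',x,\xi)$ times the same component of the multiplication. The latter vanishes unless $x'-x$ is a weight of $R$.

Let $\Xi$ be the finite union of the affine subspaces
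$$x'-x=\kappa',\qquad x-\xi\in k\Sigma,\qquad\varpi_\gamma(x-\xi)=-n,$$
where $\gamma\in\Sigma$, $\kappa'\in\epsilon+\Lambda$ is a weight of $R$, and $n$ is an integer with $0\le n<\varpi_\gamma(\kappa'-\epsilon)$.

If $f$ vanishes on $\Xi$, then (2.3) shows that $\Phi$ preserves the ring of functions of $\hat X$. It then preserves the localizations of this ring, and so it is regular on $\hat X$. In this way we obtain an equivariant differential operator $R\otimes\mathcal L_\lambda\to\mathcal L_{\lambda'}$ on $X$.

By the first step, it remains to find such an $f$ with $f(\mu',\mu,\lambda)\neq0$. This is possible if the $W\times W$-orbit of $(\mu',\mu,\lambda)$ misses $\Xi$.

Suppose that $(y'*\mu',y*\mu,\lambda)\in\Xi$. Then $y'=y$ by (1.2). The weight $y*\mu$ lies in $\lambda+k\Sigma$, hence in the saturated lattice $\operatorname{pic}(X)$. By (c), some $w\in W_X$ makes it dominant. Lift $w$ to $\dot w\in W$ by means of (2.2). Then $\dot wy*\mu=\mu$, so $\dot wy=1$.

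Thus $y*\mu=w^{-1}*\mu$ and $y*\mu'=w^{-1}*\mu'$. The equations of $\Xi$ now say that $(w,\gamma)$ lies in $\Theta_\lambda(\mu)$ but not in $\Theta_{\lambda'}(\mu')$. This contradicts our assumption.

### 8.3. Parabolic induction

In the general case, apply §8.2 to $\bar X$ and the derived group of $L'$. The sets $\Theta$ are unchanged. Let $\bar R$ be the simple $L'$-module with extremal weight $\kappa$, and let $\bar{\mathcal R}$ be the associated bundle. We obtain an equivariant operator
$$\bar\Phi:\bar{\mathcal R}\otimes\mathcal L_\lambda\to\mathcal L_{\lambda'}$$
along the fibres of $X\to G/Q'$. It maps a summand $\mathcal V_{\mu'}$ of $\bar{\mathcal R}\otimes\mathcal V_\mu$ isomorphically onto $\mathcal V_{\mu'}\subseteq\pi_*\mathcal L_{\lambda'}$.

Now let $R$ be the simple $G$-module with extremal weight $\kappa$. It has $Q'$-submodules $R_0\subset R_1$ with $R_1/R_0\simeq\bar R$. Let $\mathcal R_1$ be the subbundle of $R\otimes\mathcal O$ defined by $R_1$.

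By (1.2), there is $c\in Z(\mathfrak g)$ with $\chi_{\mu+\kappa'}(c)\ne\chi_{\mu'}(c)$ for every weight $\kappa'\neq\kappa$ of $R$. Consider the polynomial
$$\prod_{\kappa'}\big(t-\chi_{x+\kappa'}(c)\big),$$
where $\kappa'$ runs over the weights of $R/R_1$ with multiplicity. Its coefficients are polynomials in $x$ that are invariant under the $*$-action of the Weyl group of $L'$. They define elements of $Z(\mathfrak l')$.

Let these elements act on $\mathcal L_\lambda$, and replace $t$ by the diagonal action of $c$. We get a differential operator $z$ on $R\otimes\mathcal L_\lambda$.

The quotient of $R\otimes\mathcal V_x$ by $\mathcal R_1\otimes\mathcal V_x$ is filtered by bundles $\mathcal V_{x+\kappa'}$. Each occurs at most as often as $\kappa'$ occurs in the product, and $c$ acts on it by $\chi_{x+\kappa'}(c)$. So $z$ takes its values in $\mathcal R_1\otimes\mathcal L_\lambda$ over $X^0$, and hence over $X$. Projecting to $\bar{\mathcal R}\otimes\mathcal L_\lambda$ and applying $\bar\Phi$, we obtain an operator $\Phi:R\otimes\mathcal L_\lambda\to\mathcal L_{\lambda'}$ on $X$.

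Consider the generalized eigensheaf of $c$ in $R\otimes\mathcal V_\mu$ for the eigenvalue $\chi_{\mu'}(c)$. Since $\kappa$ has multiplicity one in $R$, this sheaf lies in $\mathcal R_1\otimes\mathcal V_\mu$ and projects isomorphically onto the summand $\mathcal V_{\mu'}$ above. The operator $z$ acts on it by a nonzero scalar. So $\Phi$ maps it isomorphically onto $\mathcal V_{\mu'}$, and $\Phi(R\otimes A_\lambda(\mu))$ contains $A_{\lambda'}(\mu')$. Theorem 3.2 is proved. ∎

## 9. Other embeddings of minimal rank

Let $X'$ be a toroidal spherical variety of minimal rank, not necessarily smooth or complete. We may take the acting group to be $G\times C$, where the torus $C$ maps onto the identity component of the group of equivariant automorphisms.

The quotient of the open orbit by all its equivariant automorphisms has a wonderful compactification $X$ of minimal rank. There is an equivariant morphism $\phi:X'\to X$. The colours of $X'$ are the preimages of those of $X$. For each cone $\tau$ of the fan $\mathfrak F$ of $X'$, the morphism $\phi$ is affine on the corresponding invariant open set $X'_\tau$. For these facts see [Ti].

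Let $\mathcal L$ be a linearized line bundle on $X'$. Define $f_\nu$ and $A(\mu)$ as in Section 2, using weights of $T\times C$. Let $\mathcal A^w_{\mathcal L}(\tau)$ be the sum of the $A(\mu)$ such that $f_{w^{-1}*\mu}$ has no pole along the boundary divisors of $X'_\tau$.

This defines a sheaf on the finite space $\mathfrak F$, whose open sets are the subfans. Let $\mathfrak F_J$ be the subfan of cones on which at least one $\gamma\in J$ vanishes identically.

**Theorem 9.1.** *There are isomorphisms of graded $G\times C$-modules*
$$H^*(X',\mathcal L)\simeq\bigoplus_{w\in W_X}\sigma_w\otimes H^*\big(\mathfrak F,\mathfrak F_{J(w)};\mathcal A^w_{\mathcal L}\big).$$
*Differential operators act through the sheaves $\mathcal A^w_{\mathcal L}$. If $c_{uv}^w\neq0$, then $J(w)\subseteq J(u)\cup J(v)$ and $\mathcal A^u_{\mathcal L}\mathcal A^v_{\mathcal L'}\subseteq\mathcal A^w_{\mathcal L\otimes\mathcal L'}$. The cup product is*
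$$(\sigma_u\otimes x)(\sigma_v\otimes y)=\sum_wc_{uv}^w\,\sigma_w\otimes(x\cup y),$$
*where the relative cup product $x\cup y$ is mapped from the pair $(\mathfrak F,\mathfrak F_{J(u)\cup J(v)})$ to the pair $(\mathfrak F,\mathfrak F_{J(w)})$.*

*Proof.* The resolution $\mathcal C(\mathcal O_X)$ is bounded and flat, so $\phi^*\mathcal C(\mathcal O_X)\otimes\mathcal L$ resolves $\mathcal L$. The varieties $X'_\tau\times_XY_{I,K}$ are affine. Hence the Čech complex of this resolution for the cover $(X'_\tau)$ computes $H^*(X',\mathcal L)$, with its products and operators.

The proof of Proposition 5.1 applies to these affine varieties, one $C$-weight at a time. Indeed, two weights $\nu,\nu'$ with the same restriction to $C$ differ by an element of $\mathbb Q\Sigma$, so (2.1) still forces $d$ to vanish on $C'$. Corollary 5.2 follows, with the Čech differential added to $\delta$.

Lemma 6.1 holds with the classes $\sigma_w$ pulled back from $X$. The integration maps of Section 7 are pulled back as well, and the proof of the key lemma applies with $P_K\times C$ in place of $P_K$.

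Let $\tau_I$ be the face of $\tau$ on which all $\gamma\notin I$ vanish. We find that the relative de Rham cohomology of $X'_\tau\times_XY_{I,K}$ is
$$\bigoplus_{w\,:\,J(w)\subseteq K}\sigma_w\otimes\mathcal A^w_{\mathcal L}(\tau_I).$$
As in §6.2, this gives the assertions on operators and on products of the sheaves. The inclusion $J(w)\subseteq J(u)\cup J(v)$ holds because the $\sigma_w$ with $\gamma\notin J(w)$ span the subalgebra $S^{s_\gamma}$.

In the direction $\gamma$, the $\sigma_w$-part of the resulting complex is the Čech complex of the cover of $\mathfrak F$ by $\mathfrak F_{\{\gamma\}}$ and $\mathfrak F$. The term of the first open set is omitted exactly when $\gamma\in J(w)$. This part is therefore a complex of relative Čech cochains for the pair $(\mathfrak F,\mathfrak F_{J(w)})$. The product is the Čech product combined with that of $S$, which is the stated formula. ∎

Every spherical variety $X''$ of minimal rank has a proper birational toroidal modification $\psi:X'\to X''$. Spherical varieties have rational singularities, so $R\psi_*\mathcal O_{X'}=\mathcal O_{X''}$. Theorem 9.1 thus describes the cup products of line bundles on $X''$ as well.

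## References

- **[BGG]** I. N. Bernstein, I. M. Gelfand, S. I. Gelfand, *Schubert cells and cohomology of the spaces G/P*, Russian Math. Surveys 28 (1973).
- **[Bo]** A. Borel, *Sur la cohomologie des espaces fibrés principaux et des espaces homogènes de groupes de Lie compacts*, Ann. of Math. 57 (1953).
- **[B1]** M. Brion, *Groupe de Picard et nombres caractéristiques des variétés sphériques*, Duke Math. J. 58 (1989).
- **[B2]** M. Brion, *The total coordinate ring of a wonderful variety*, J. Algebra 313 (2007).
- **[CM]** R. Chirivì, A. Maffei, *Projective normality of complete symmetric varieties*, Duke Math. J. 122 (2004).
- **[DP]** C. De Concini, C. Procesi, *Complete symmetric varieties*, Lecture Notes in Math. 996 (1983).
- **[De]** B. Dejoncheere, *On differential operators on complete symmetric varieties of type $A_1$ and $A_2$*, arXiv:1609.06998.
- **[DC]** B. Dejoncheere, B. Narasimha Chary, *Cohomology of line bundles on horospherical varieties*, arXiv:1808.01508.
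- **[DR]** I. Dimitrov, M. Roth, *Cup products of line bundles on homogeneous varieties and generalized PRV components of multiplicity one*, arXiv:0909.2280.
- **[Hu]** J. E. Humphreys, *Representations of semisimple Lie algebras in the BGG category $\mathcal O$*, AMS, 2008.
- **[Ka]** S. Kato, *A Borel–Weil–Bott type theorem for group completions*, J. Algebra 259 (2003).
- **[Ke]** G. Kempf, *The Grothendieck–Cousin complex of an induced representation*, Adv. Math. 29 (1978).
- **[Le]** J. Lepowsky, *A generalization of the Bernstein–Gelfand–Gelfand resolution*, J. Algebra 49 (1977).
- **[LS]** T. Levasseur, J. T. Stafford, *Differential operators and cohomology groups on the basic affine space*, arXiv:math/0402416.
- **[LR]** A. C. Lőrincz, C. Raicu, *Iterated local cohomology groups and Lyubeznik numbers for determinantal rings*, arXiv:1805.08895.
- **[Lu]** D. Luna, *Variétés sphériques de type A*, Publ. Math. IHÉS 94 (2001).
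- **[MV]** I. M. Musson, M. Van den Bergh, *Invariants under tori of rings of differential operators and related topics*, Mem. Amer. Math. Soc. 136 (1998).
- **[Pe]** M. Perlman, *Lyubeznik numbers for Pfaffian rings*, arXiv:1809.06745.
- **[Re]** N. Ressayre, *Spherical homogeneous spaces of minimal rank*, Adv. Math. 224 (2010).
- **[T1]** A. Tchoudjem, *Cohomologie des fibrés en droites sur les compactifications des groupes réductifs*, Ann. Sci. École Norm. Sup. 37 (2004), 415–448.
- **[T2]** A. Tchoudjem, *Cohomologie des fibrés en droites sur les variétés magnifiques de rang minimal*, Bull. Soc. Math. France 135 (2007), 171–214; arXiv:math/0507581.
- **[T3]** A. Tchoudjem, *Sur la cohomologie à support des fibrés en droites sur les variétés symétriques complètes*, arXiv:0709.2584.
- **[Ti]** D. A. Timashev, *Homogeneous spaces and equivariant embeddings*, Springer, 2011.
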